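# A short proof of Joint Error Rate control for Knockoffs, and its limits under aggregation

Claude

*Autonomous unpublished manuscript*

## Abstract

The KOPI method of Blain, Thirion, Grisel and Neuvial bounds the False Discovery Proportion (FDP) of Knockoff selections. Its central theorem compares the Joint Error Rate (JER) of the Knockoff $\pi$ statistics with that of a sequence of fair coins. We prove this theorem by writing the coins onto the null statistics, which reduces it to one coordinatewise inequality. The proof starts from the definition of Knockoffs and covers ties and zeros with no extra step. We also prove the calibration theorem, in a stronger finite-sample form. The announced extension to aggregated Knockoffs is false as stated. We give Gaussian counterexamples and prove a corrected version for the harmonic mean.

## 1 Introduction

Variable selection in genomics or brain imaging is usually carried out once, on a single dataset. A bound on the proportion of false discoveries in that particular selection is then more informative than a bound on its expectation. Blain et al. [3] derive such bounds for Knockoffs from three results:

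- Their Theorem 1 bounds the JER of the $\pi$ statistics by a quantity that does not depend on the data.
- Their Theorem 2 calibrates this bound by Monte Carlo.
- Their Theorem 3 extends the calibration to statistics aggregated over several Knockoff draws.

The first is the main theorem, in the sense that it is the only one whose proof uses a property of Knockoffs. The other two are presented as its consequences.

Existing arguments for this kind of bound read the signs of the Knockoff statistics and analyze the counting process that they form. We draw the signs first and assign them to the null variables. Each null statistic can then be compared directly with one reference statistic, and no counting process is needed.

This proves Theorems 1 and 2 of [3] at full strength. **We do not prove their Theorem 3, because it is false.** At the parameter values of their simulations, a nominal level of $0.1$ can give a JER of at least $1/2$. Our replacement uses a different calibration and does not cover every aggregation scheme.

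Section 3 recalls the setting, Section 4 contains the positive results, and Section 5 contains the counterexamples. The only result we use without proof, apart from elementary probability, is Hoeffding's inequality.

## 2 Related work

Janson and Su [8] showed that the number of positive null statistics preceding the $v$th negative statistic is dominated by a negative binomial variable. Katsevich and Ramdas [9] obtained simultaneous bounds by a martingale argument.

The closest results to Theorem 1 are two joint versions of the Janson–Su bound. Li, Maathuis and Goeman [10, Lemma 3.1] use early-stopped negative binomial variables, after discarding zeros and breaking ties. Ebadi et al. [6, Lemma 1] make the non-null signs positive, append infinitely many artificial nulls, compare the stopping indices of the two sequences, and identify the law of the new process. Both start from the conditional independence of the null signs. To deduce Theorem 1 from either, one must also translate thresholds on $\pi$ into stopping indices. The proof in [3] expresses $\pi$ through the sorted signs, treats the global null, and refers to [8] for the general case.

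These arguments are not long, and ours shares their underlying idea that non-null variables can only help. It dispenses with the stopping indices, the negative binomial process, the translation step, the separate treatment of the global null and the preprocessing of ties and zeros. Multiplying null statistics by independent signs is a standard device, used to establish the coin-flip property in [1, 5]. Here we apply it to the desired inequality directly.

Our calibration proof is the nested-family argument of Bates et al. [2]. For aggregation, Ren and Barber [12] average e-values over draws, and Ren, Wei and Candès [13] apply Markov's inequality to averaged error counts. Our corrected theorem combines these ideas with the hinge function familiar from expected shortfall [14]. We know of no earlier counterexample to Theorem 3 of [3].

## 3 Refresher on Knockoffs

**Notation.** Let $[p]=\{1,\dots,p\}$. We write $z_{(k)}$ for the $k$th smallest entry of a vector $z$, and $z_{(k:S)}$ for the $k$th smallest entry of the subvector $z_S$. Vectors are compared coordinatewise.

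**Problem setup.** We observe i.i.d. copies of $(\mathbf x,y)$, with $\mathbf x\in\mathbb R^p$, stored as $(\mathbf X,\mathbf y)$. The null set is $\mathcal H_0=\{j: y\perp x_j\mid \mathbf x_{-j}\}$, and $p_0=|\mathcal H_0|$.

**Knockoffs.** As in [5], each row receives a Knockoff $\tilde{\mathbf x}$, so that the rows $(\mathbf x,\tilde{\mathbf x},y)$ are i.i.d. and:

1. swapping $x_j$ with $\tilde x_j$ preserves the law of $(\mathbf x,\tilde{\mathbf x})$, for every $j$;
2. $\tilde{\mathbf x}\perp y\mid\mathbf x$.

A Knockoff statistic is a vector $\mathbf W=g(\mathbf X,\tilde{\mathbf X},\mathbf y)\in\mathbb R^p$ such that swapping column $j$ with its Knockoff negates $W_j$ and fixes the other coordinates. We need one standard symmetry [5], whose proof we include.

**Lemma 1.** *Negating any fixed set of null coordinates preserves the law of $\mathbf W$.*

*Proof.* By composition, it suffices to treat one $j\in\mathcal H_0$. Let $h$ and $\varphi$ be bounded and measurable. Property 2 and the definition of $\mathcal H_0$ give $\mathbb E[h(y)\mid\mathbf x,\tilde{\mathbf x}]=m(\mathbf x_{-j})$ for some function $m$. Hence
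$$\mathbb E[h(y)\varphi(\mathbf x,\tilde{\mathbf x})]=\mathbb E[m(\mathbf x_{-j})\varphi(\mathbf x,\tilde{\mathbf x})].$$
By property 1, the right side is unchanged when $\varphi$ is composed with the swap of $x_j$ and $\tilde x_j$. So this swap preserves the law of each row, and hence of the sample. Its effect on $\mathbf W$ is to negate $W_j$. ∎

**Aggregation schemes.** The $\pi$ statistics of Nguyen et al. [11] are
$$\pi_j=\pi_j(\mathbf W)=\begin{cases}\dfrac{1+|\{l:W_l\le -W_j\}|}{p}&\text{if }W_j>0,\\[4pt] 1&\text{otherwise.}\end{cases}$$
They belong to $\{1/p,2/p,\dots,1\}$. Given $D$ Knockoff draws on the same data and a function $f$, the aggregated statistics are $\bar\pi_j=f(\pi_j^1,\dots,\pi_j^D)$. KOPI takes $f$ to be the harmonic mean.

## 4 Main contribution: JER control by assigning signs

### 4.1 Post hoc FDP control

A *threshold family* is a vector $\mathbf t$ with $0\le t_1\le\dots\le t_{k_{\max}}\le1$, where $k_{\max}\in[p]$. Its Joint Error Rate is
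$$\operatorname{JER}(\mathbf t)=\mathbb P\big(\exists k\le k_{\max}\wedge p_0:\ \pi_{(k:\mathcal H_0)}<t_k\big).$$
We write $\overline{\operatorname{JER}}$ for the same quantity with $\bar\pi$ in place of $\pi$.

**Proposition 1** (Blanchard, Neuvial and Roquain [4]). *With probability at least $1-\operatorname{JER}(\mathbf t)$, every $S\subset[p]$ satisfies*
$$|S\cap\mathcal H_0|\le V^{\mathbf t}(S):=\min_{k\le k_{\max}}\big(k-1+|\{j\in S:\pi_j\ge t_k\}|\big).$$
*The same holds for $\bar\pi$ and $\overline{\operatorname{JER}}$.*

The proof is in Appendix A.1. The version in [3] has $\pi_j>t_k$, but the weak inequality is needed because $\pi$ is discrete. For instance, the family consisting of $t_1=1/p$ has zero JER, although a null statistic can equal $1/p$.

### 4.2 Joint distribution of the null statistics

**Definition 1.** Let $\chi^0_1,\dots,\chi^0_p$ be independent uniform signs, and set
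$$\pi^0_i=\begin{cases}\dfrac{1+|\{l<i:\chi^0_l=-1\}|}{p}&\text{if }\chi^0_i=1,\\[4pt] 1&\text{otherwise.}\end{cases}$$

**Theorem 1** (Theorem 1 of [3], with a coupling). *One can construct $\pi^0$ together with a vector $\pi'$ distributed as $\pi$, so that $\pi'_{(k:\mathcal H_0)}\ge\pi^0_{(k)}$ for all $k\le p_0$. In particular, for every threshold family,*
$$\operatorname{JER}(\mathbf t)\le\operatorname{JER}^0(\mathbf t):=\mathbb P\big(\exists k\le k_{\max}:\ \pi^0_{(k)}<t_k\big).$$

*Proof.* Take $\chi^0$ independent of $\mathbf W$. List the nulls as $j_1,\dots,j_{p_0}$ by decreasing $|W_j|$, with ties in index order. Define
$$W'_{j_i}=\chi^0_i\,|W_{j_i}|\quad(i\le p_0),\qquad W'_j=W_j\quad(j\notin\mathcal H_0).$$
Whatever the value of $\mathbf W$, this negates a uniformly random subset of its null coordinates. By Lemma 1, $\pi':=\pi(\mathbf W')$ is therefore distributed as $\pi$. Moreover,
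$$\pi'_{j_i}\ge\pi^0_i\qquad\text{for all }i\le p_0. \tag{1}$$
Indeed, if $W'_{j_i}\le0$, the left side is $1$. Otherwise $\chi^0_i=1$, and every $l<i$ with $\chi^0_l=-1$ satisfies $W'_{j_l}\le-W'_{j_i}$, so it is counted on the left as well as on the right.

By (1), any $k$ null entries of $\pi'$ dominate $k$ distinct entries of $\pi^0$. Hence $\pi'_{(k:\mathcal H_0)}\ge\pi^0_{(k)}$. ∎

Ties, zeros and non-null variables can only increase the left side of (1), which is why they need no discussion. By contrast, the exact formula in Lemma 1 of [3] requires distinct moduli: it fails for $\mathbf W=(1,-1)$ taken in that order. If none of the three is present, (1) is an equality, so the theorem is sharp.

### 4.3 JER control via calibration

A *template* is a list $\mathbf t^1\le\dots\le\mathbf t^{B'}$ of threshold families. It may be random, as is the template of simulated quantiles used in [3]. Draw $B$ independent copies $\pi^0_1,\dots,\pi^0_B$ of the whole vector $\pi^0$, independently of the template.

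**Definition 2.** Given a loss $\ell(\mathbf t,\pi^0)$, the *calibrated family* is the last member of the template satisfying
$$\frac1B\sum_{b=1}^B\ell(\mathbf t,\pi^0_b)\le\alpha.$$
It is the zero family if no member satisfies this.

The calibration of [3] uses the loss $\mathbf 1\{\exists k\le k_{\max}:\pi^0_{(k)}<t_k\}$. Call the resulting family $\mathbf t^B_\alpha$. All simulation is independent of the data, and $\operatorname{JER}(\mathbf t^B_\alpha)$ is the error probability given the simulation.

**Theorem 2** (Theorem 2 of [3], in finite samples). *For every template, every $B\ge1$ and every $c>0$,*
$$\mathbb P\big(\operatorname{JER}(\mathbf t^B_\alpha)>\alpha+c/\sqrt B\big)\le e^{-2c^2}.$$
*In particular, $\operatorname{JER}(\mathbf t^B_\alpha)\le\alpha+O_P(1/\sqrt B)$, uniformly in $p$, $k_{\max}$ and $B'$.*

The proof, in Appendix A.2, examines a single member of the template. It therefore avoids applying a limit theorem for fixed $\mathbf t$ at a random family.

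### 4.4 FDP control for aggregated Knockoffs

Theorem 1 describes each draw separately. It says nothing about the dependence between draws, which share $(\mathbf X,\mathbf y)$. Section 5 shows that simulating them independently is invalid. We can still obtain a bound from the marginal laws alone, because the harmonic mean is linear in the reciprocals.

Fix $u\in[0,1)$. For $z\in(0,1]^r$, define
$$\Phi_{\mathbf t}(z)=\max_{k\le k_{\max}\wedge r}\ \frac{t_k}{k}\sum_{i=1}^k\frac1{z_{(i)}},\qquad \ell_u(\mathbf t,z)=\frac{(\Phi_{\mathbf t}(z)-u)_+}{1-u},$$
where an empty maximum is $0$.

**Theorem 3** (corrected aggregation theorem). *Let $f$ be the harmonic mean, or any pointwise larger function, such as the geometric or arithmetic mean. For every $D$, any dependence between the draws, and every threshold family,*
$$\overline{\operatorname{JER}}(\mathbf t)\le\mathbb E\,\ell_u(\mathbf t,\pi^0).$$
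*Consequently, the family $\hat{\mathbf t}$ calibrated with the loss $\ell_u$ satisfies $\overline{\operatorname{JER}}(\hat{\mathbf t})\le\alpha+O_P(1/\sqrt B)$.*

*Proof.* Suppose that some set $S$ of $k\le k_{\max}$ nulls has $\bar\pi_j<t_k$ for all $j\in S$. Then
$$1<\frac{t_k}{k}\sum_{j\in S}\frac1{\bar\pi_j}\le\frac1D\sum_{d=1}^D\frac{t_k}{k}\sum_{j\in S}\frac1{\pi_j^d}\le\frac1D\sum_{d=1}^D\Phi_{\mathbf t}(\pi^d_{\mathcal H_0}).$$
It follows that $D^{-1}\sum_d\ell_u(\mathbf t,\pi^d_{\mathcal H_0})>1$. By Markov's inequality,
$$\overline{\operatorname{JER}}(\mathbf t)\le \frac1D\sum_{d=1}^D\mathbb E\,\ell_u(\mathbf t,\pi^d_{\mathcal H_0}).$$
The coupling of Theorem 1 gives $\Phi_{\mathbf t}(\pi'_{\mathcal H_0})\le\Phi_{\mathbf t}(\pi^0)$, so each expectation is at most $\mathbb E\,\ell_u(\mathbf t,\pi^0)$.

Finally, $\ell_u(\mathbf t,\pi^0)$ is nondecreasing in $\mathbf t$, vanishes at $\mathbf t=0$ and is at most $p/(1-u)$. The last assertion thus follows from Lemma 2 in Appendix A.2. ∎

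Proposition 1 turns this into FDP bounds. With the harmonic mean, thresholds $t_k\le1/p$ are never crossed but can increase $\Phi_{\mathbf t}$, so they should be set to zero in the template.

## 5 Counterexamples

**Method considered.** The procedure in Section 4.4 of [3] simulates $D$ copies of $\pi^0$, each with fresh signs, and aggregates them coordinatewise into $\bar\pi^0$. Their Algorithm 1 sorts each copy first, whereas their Definition 4 does not. Our argument covers both conventions.

The template consists of empirical quantiles: $t^{b'}_k$ is the $b'$th smallest of $B'$ simulated values of $\bar\pi^0_{(k)}$. Calibration uses the indicator loss on $B$ further copies of $\bar\pi^0$, and returns $\bar{\mathbf t}^B_\alpha$. Theorem 3 of [3] asserts that
$$\overline{\operatorname{JER}}(\bar{\mathbf t}^B_\alpha)\le\alpha+O_P(1/\sqrt B). \tag{2}$$

**Setup.** Let $p\ge2$, and let $\mathbf x\sim\mathcal N(0,I_p)$ and $y\sim\mathcal N(0,1)$ be independent. All variables are then null. Write $\mathbf X_j$ for the $j$th column of $\mathbf X$, and consider two Knockoff constructions.

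- **(a) Independent Knockoffs.** Each draw uses a fresh $\tilde{\mathbf x}\sim\mathcal N(0,I_p)$. With $a_j=|\mathbf X_j^\top\mathbf y|$ and $\tilde a_j=|\tilde{\mathbf X}_j^\top\mathbf y|$, take $W_j=\max(a_j,\tilde a_j)\operatorname{sign}(a_j-\tilde a_j)$.
- **(b) Antithetic Knockoffs.** Take $\tilde{\mathbf x}=-\mathbf x$ and $W_j=(\mathbf X_j-\tilde{\mathbf X}_j)^\top\mathbf y$. A swap amounts to negating a coordinate of $\mathbf x$, so it preserves the law.

Both satisfy the definitions of Section 3. In both, the draws are conditionally independent given the data.

**Proposition 2.** *Let $f$ be the harmonic mean, and suppose $k_{\max}2^{-D}<\alpha<1$. With probability tending to $1$ as $\min(B,B')\to\infty$,*
$$\overline{\operatorname{JER}}(\bar{\mathbf t}^B_\alpha)\ge\frac1{D+1}\ \text{ in (a)},\qquad \overline{\operatorname{JER}}(\bar{\mathbf t}^B_\alpha)\ge\frac12\ \text{ in (b)}.$$

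*Proof.* We first show that the calibrated first threshold exceeds $1/p$. A harmonic mean of numbers at least $1/p$ equals $1/p$ only if they all do. Under either sorting convention, $\bar\pi^0_{(1)}=1/p$ therefore holds exactly when all $D$ sign sequences start with $+1$. This has probability $2^{-D}$.

Choose $2^{-D}<\lambda<\lambda'<\alpha/k_{\max}$. Let $q_k$ be the lower $\lambda'$-quantile of $\bar\pi^0_{(k)}$, so that
$$\mathbb P(\bar\pi^0_{(k)}<q_k)\le\lambda'\le\mathbb P(\bar\pi^0_{(k)}\le q_k).$$
Let $\mathbf s$ be the template member of index $\lceil\lambda B'\rceil$. By the law of large numbers, $s_1>1/p$ and $\mathbf s\le\mathbf q$ with probability tending to $1$. The empirical loss of $\mathbf q$ converges to a limit that is at most $k_{\max}\lambda'<\alpha$, by a union bound. So, with probability tending to $1$, calibration accepts $\mathbf s$, and $\bar{\mathbf t}^B_\alpha\ge\mathbf s$.

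It remains to bound the probability that some $\bar\pi_j$ equals $1/p$, since this event then crosses the first threshold.

In (a), the $p$ original scores and the $Dp$ Knockoff scores are i.i.d. and continuous given $\mathbf y$. With probability $1/(D+1)$, the largest of them is an original score $a_j$. In that case $W_j^d$ is positive and has strictly the largest modulus in every draw, so $\bar\pi_j=1/p$.

In (b), all draws coincide, and the $W_j$ are i.i.d. centered Gaussians given $\mathbf y$. The one of largest modulus is positive with probability $1/2$, and it then has $\bar\pi_j=1/p$. ∎

Thus (2) fails for every sufficiently large fixed $B'$ in the following cases.

| Knockoffs | $p$ | $D$ | $k_{\max}$ | Nominal $\alpha$ | Actual JER |
|---|---|---|---|---|---|
| Independent | any $p\ge2$ | $4$ | $1$ | $0.1$ | $\ge 1/5$ |
| Antithetic | $500$ | $50$ | $10$ | $0.1$ | $\ge 1/2$ |

The second row uses the values of $p$, $D$, $k_{\max}$ and $\alpha$ from the simulations in [3]. The FDP guarantee fails too: on the events above, $V^{\bar{\mathbf t}^B_\alpha}(\{j\})=0$ for a null variable $j$.

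**The other template.** Blain et al. also describe a template obtained by applying $f$ to $D$ single-draw templates. Proposition 2 holds for it when $k_{\max}=1$.

Indeed, the $d$th single-draw template equals $1/p$ up to an index $n_d$, and the $n_d$ are independent $\operatorname{Bin}(B',1/2)$ variables. With probability tending to $1$, they are distinct and each is followed by the value $2/p$. The aggregated member of index $1+\min_d n_d$ is then $f(2/p,1/p,\dots,1/p)$. This is the smallest value above $1/p$ that $f$ takes on $\{1/p,\dots,1\}^D$. Its empirical loss therefore tends to $2^{-D}<\alpha$, and the calibrated threshold again exceeds $1/p$.

## 6 Discussion

For one Knockoff draw, the theory of [3] follows from a symmetry (Lemma 1), a coordinatewise comparison (inequality (1)) and one application of Hoeffding's inequality.

For several draws, the simulation in [3] does not bound the true error rate. In example (a), the same null variable ranks first in every draw with probability at least $1/(D+1)$, while the simulation gives the corresponding event probability $2^{-D}$. This does not contradict the coverage reported in their experiments, but that coverage is not guaranteed in general.

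Theorem 3 above restores a guarantee for the harmonic mean and for larger schemes. We expect it to cost power, and we have not measured this cost. Finding the least conservative valid calibration for a given aggregation scheme is left open.

## Appendix A: Proofs

### A.1 Proof of Proposition 1

Outside the event defining the JER, at most $k-1$ nulls have $\pi_j<t_k$, for every $k\le k_{\max}$. Every other null in $S$ belongs to $\{j\in S:\pi_j\ge t_k\}$. Add the two counts and minimize over $k$. The same argument applies to $\bar\pi$. ∎

### A.2 Proof of Theorem 2

Hoeffding's inequality [7] states that the mean of $B$ i.i.d. variables with values in $[0,M]$ falls below its expectation by at least $\varepsilon>0$ with probability at most $e^{-2B\varepsilon^2/M^2}$.

**Lemma 2** (after [2]). *Let $\ell(\mathbf t,\pi^0)\in[0,M]$ be nondecreasing in $\mathbf t$ and zero at $\mathbf t=0$. Put $L(\mathbf t)=\mathbb E\,\ell(\mathbf t,\pi^0)$. For every $\varepsilon>0$, the calibrated family $\hat{\mathbf t}$ satisfies*
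$$\mathbb P\big(L(\hat{\mathbf t})>\alpha+\varepsilon\big)\le e^{-2B\varepsilon^2/M^2}.$$

*Proof.* Fix the template, and let $\widehat L$ denote the empirical loss. Let $\mathbf t^*$ be the first member with $L(\mathbf t^*)>\alpha+\varepsilon$. If there is none, the event is empty. On the event, $\hat{\mathbf t}\ge\mathbf t^*$, so
$$\widehat L(\mathbf t^*)\le\widehat L(\hat{\mathbf t})\le\alpha<L(\mathbf t^*)-\varepsilon.$$
Since $\mathbf t^*$ does not depend on the $B$ calibration samples, Hoeffding's inequality applies to it. ∎

*Proof of Theorem 2.* For the indicator loss, $M=1$ and $L=\operatorname{JER}^0$, which is at least $\operatorname{JER}$ by Theorem 1. Apply Lemma 2 with $\varepsilon=c/\sqrt B$. ∎
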